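# A short proof of the $\ell^p$ boundedness of discrete singular Radon transforms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the theorem of Ionescu and Wainger that discrete singular Radon transforms are bounded on $\ell^p$ for all $1<p<\infty$, uniformly in the coefficients of the polynomial. The proof uses no form of the Ionescu–Wainger multiplier theorem. An elementary lemma on products of functions takes its place, and the only exponential sum estimate needed is the classical Weyl inequality.

## 1. Introduction

Let $K\in C^1(\mathbb R^k\setminus\{0\})$ satisfy
$$
|y|^k|K(y)|+|y|^{k+1}|\nabla K(y)|\le 1\quad(|y|\ge1),\qquad 
\sup_{t\ge1}\Big|\int_{1\le|y|\le t}K(y)\,dy\Big|\le1 .\tag{1}
$$
Let $P:\mathbb Z^k\to\mathbb Z^{d_0}$ be an integer-valued polynomial map of degree at most $\kappa$ with $P(0)=0$. For finitely supported $f$ put
$$
T^Pf(x)=\sum_{y\in\mathbb Z^k\setminus\{0\}}f(x-P(y))K(y),
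$$
and let $T^P_N$ be the same sum restricted to $|y|\le N$.

**Theorem 1** (Ionescu–Wainger). *For $1<p<\infty$,*
$$\|T^Pf\|_{\ell^p(\mathbb Z^{d_0})}\le C\|f\|_{\ell^p(\mathbb Z^{d_0})},$$
*where $C$ depends only on $p$, $k$ and $\kappa$. The same bound holds for every $T_N^P$.*

In the degenerate case $P\equiv0$ the series may diverge, and only the statement about $T_N^P$ is meant.

### Previous work

The $\ell^2$ theory is due to Arkhipov and Oskolkov [AO] and to Stein and Wainger [SW1, SW2], who also obtained the range $3/2<p<3$. Ionescu and Wainger [IW] proved the full theorem by means of a multiplier theorem, which bounds on $\ell^p$ a multiplier repeated around many rational frequencies. Mirek [M] gave a second proof, using that multiplier theorem, a discrete Littlewood–Paley inequality, the discrete maximal theorem and a logarithmic Weyl inequality.

The multiplier theorem has since been streamlined and strengthened by Mirek, Stein and Zorin-Kranich [MSZ], Pierce [P], Tao [T], and Kosz, Mirek, Peluse, Wan and Wright [KMPWW]. In 2026 Kosz, Mirek, Słomian and Zhang [KMSZ] proved a version with Gauss sum weights, which shortens the applications. Słomian [Sl] showed that its loss is sharp.

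To our knowledge, the simplest existing route to Theorem 1 combines the circle method with [T] or [KMSZ], and every existing proof uses some form of the multiplier theorem. The proofs of that theorem factor the denominators into prime powers and use superorthogonality, first in the denominators and then in the numerators. They reorganize the resulting sums combinatorially and end with a square function estimate. See the outline in [T, §1].

### What is new

The new contribution is a proof of Theorem 1 that has none of these steps. It also uses no maximal theorem, no discrete Littlewood–Paley theory and no $\ell^p$ sampling principle. Its one nonstandard ingredient is Lemma 4, which is proved by Hölder's inequality and a telescoping sum. We do not reprove the multiplier theorem, which has many other uses.

Here is the idea. To estimate the set where $|T^P1_E|\gtrsim\lambda$, we may discard the first $O(\lambda)$ dyadic scales. Near a rational $\theta$, the multiplier of the remaining part is $G(\theta)\Phi(\xi-\theta)$, where $G$ is a Gauss sum and $\Phi$ is the multiplier of the continuous transform. The factor $G(\theta)$ also occurs in a single positive average $A$, and $A1_E$ is trivially bounded.

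We lift $A1_E$ to $\mathbb R^d\times\widehat{\mathbb Z}^d$, apply the continuous transform in the real variable, and return to $\mathbb Z^d$. The passage between the two spaces preserves products and $L^2$ norms. Lemma 4 shows that it therefore preserves boundedness in $L^p$, up to a negligible $L^2$ error.

Several ideas are borrowed. Lemma 3 is a form of Bourgain's major arc approximation [B]. The space $\mathbb R^d\times\widehat{\mathbb Z}^d$ and the $L^2$ identity in Lemma 5 come from Krause, Mirek and Tao [KMT] and from [T]. Replacing the factors of a product one at a time, with rapidly increasing accuracy, is a device from additive combinatorics; see Gowers and Wolf [GW]. Splitting an operator according to the height $\lambda$ is standard in restricted weak type arguments such as [I].

## 2. Notation and classical facts

Write $e(t)=e^{2\pi it}$. Fourier transforms are taken with $e(-x\cdot\xi)$. Let
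$$\Gamma=\{\gamma\in\mathbb N_0^k:1\le|\gamma|\le\kappa\},\qquad d=\#\Gamma,\qquad Q(y)=(y^\gamma)_{\gamma\in\Gamma}.$$
On $\mathbb R^d$ we use the maximum norm and the dilations $N\circ\xi=(N^{|\gamma|}\xi_\gamma)_\gamma$. Implied constants may depend on $k$ and $\kappa$.

For $\theta\in\mathbb Q^d$, let $q(\theta)$ be the least common denominator of its coordinates. Distinct $\theta,\theta'$ satisfy $|\theta-\theta'|\ge1/(q(\theta)q(\theta'))$.

A *weight of scale $N\ge1$* is a function $w\in C^1(\mathbb R^k)$, supported in $|y|\le2N$, with $N^k|w|+N^{k+1}|\nabla w|\lesssim1$. It defines the operator
$$T_wf(x)=\sum_{y\in\mathbb Z^k}w(y)f(x-Q(y)),$$
which has norm $O(1)$ on $\ell^p(\mathbb Z^d)$ for $1\le p\le\infty$. Put
$$
m_w(\xi)=\sum_{y\in\mathbb Z^k}w(y)e(-\xi\cdot Q(y)),\qquad
\Phi_w(\xi)=\int_{\mathbb R^k}w(y)e(-\xi\cdot Q(y))\,dy,
$$
$$
G(\theta)=q^{-k}\sum_{a\in(\mathbb Z/q\mathbb Z)^k}e(-\theta\cdot Q(a)),\qquad q=q(\theta).
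$$
Thus $m_w$ is the multiplier of $T_w$.

Fix a smooth, radial, radially nonincreasing $\phi$ on $\mathbb R^k$, equal to $1$ for $|y|\le1$ and to $0$ for $|y|\ge2$. Then $\psi_N=N^{-k}\phi(\cdot/N)/\int\phi$ is a nonnegative weight of scale $N$ with integral $1$.

We prove the following statement. The routine deduction of Theorem 1 is in §6.

**Theorem 2.** *For $1\le n\le J$, let $K_n$ be a weight of scale $2^n$ with $\int K_n=0$. Then $T=\sum_{n}T_{K_n}$ has norm $O_p(1)$ on $\ell^p(\mathbb Z^d)$ for $1<p<\infty$, uniformly in $J$.*

Besides the Marcinkiewicz interpolation theorem, we use three classical facts. Put $\varepsilon=1/(4d)$. The first two facts hold for some $\delta=\delta(k,\kappa)\in(0,1/8]$, fixed from now on, and for every weight $w$ of scale $N$.

**(W) Weyl's inequality** ([SW2, Proposition 3]; see also [MSZ, Theorem A.1]). Suppose that $|\xi_\gamma-a/q|\le q^{-2}$ for some $\gamma\in\Gamma$ and some coprime integers $a,q$ with $N^\varepsilon\le q\le N^{|\gamma|-\varepsilon}$. Then $|m_w(\xi)|\lesssim N^{-4\delta}$.

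**(V) Van der Corput's inequality** ([SW3, Proposition 2.1]). We have $|\Phi_w(\xi)|\lesssim(1+|N\circ\xi|)^{-4\delta}$.

**(C) The continuous theorem** (see [St, Chapter XI]). For $K_n$ as in Theorem 2, the sum of $\Phi_{K_n}$ over any set of indices $n$ is a Fourier multiplier of $L^p(\mathbb R^d)$ with norm $O_p(1)$, for $1<p<\infty$.

Fact (C) involves no arithmetic. The appendix recalls its short proof.

Since $\int K_n=0$, we also have $|\Phi_{K_n}(\xi)|\lesssim|2^n\circ\xi|$. The quantity $|2^n\circ\xi|$ at least doubles when $n$ increases by one. Together with (V), this gives
$$
\sum_{n>L}|\Phi_{K_n}(\xi)|\lesssim(1+|2^L\circ\xi|)^{-\delta}\qquad(L=0,1,2,\dots).\tag{2}
$$

## 3. The major arc approximation

For $\xi\in\mathbb R^d$ let $\mathcal C(\xi)=\{\theta\in\mathbb Q^d:|\xi-\theta|\le q(\theta)^{-2}\}$.

**Lemma 3.** *Uniformly in $\xi$, in $R\ge1$, and in weights $w$ of scale $N$,*
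$$
\sum_{\theta\in\mathcal C(\xi),\ q(\theta)\ge R}|G(\theta)|\lesssim R^{-4\delta},\tag{3}
$$
$$
m_w(\xi)=\sum_{\theta\in\mathcal C(\xi)}G(\theta)\Phi_w(\xi-\theta)+O(N^{-\delta}).\tag{4}
$$

*Proof.* Call $\theta$ *major* if $q(\theta)\le N^{1/4}$ and $|N\circ(\xi-\theta)|\le N^{1/4}$. For such $\theta$, the function $h(y)=w(y)e(-(\xi-\theta)\cdot Q(y))$ has gradient $O(N^{-k-3/4})$. So for each residue class $a$ modulo $q=q(\theta)$,
$$q^k\sum_{y\equiv a}h(y)=\int h+O(qN^{-3/4}).$$
Multiplying by $e(-\theta\cdot Q(a))$ and averaging over $a$ gives
$$
m_w(\xi)=G(\theta)\Phi_w(\xi-\theta)+O(N^{-1/2}).\tag{5}
$$

To prove (3), take any $\theta$ and apply (5) with $\xi=\theta$, $N=q(\theta)^4$ and $w=\psi_N$. Some coordinate of $\theta$ has denominator between $q(\theta)^{1/d}=N^\varepsilon$ and $N^{1/4}$. Hence (W) gives $|G(\theta)|\lesssim N^{-4\delta}\le q(\theta)^{-4\delta}$. The points of $\mathcal C(\xi)$ with $R\le q(\theta)<2R$ are $(2R)^{-2}$-separated and lie within $R^{-2}$ of $\xi$, so there are $O(1)$ of them. Dyadic summation gives (3).

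For (4) we may assume $N>16$. A major $\theta$ lies within $N^{-3/4}$ of $\xi$, and so belongs to $\mathcal C(\xi)$. There is at most one, since $2N^{-3/4}<N^{-1/2}$. By (3) and (V), the non-major terms in (4) total $O(N^{-\delta})$. If a major $\theta$ exists, (4) therefore follows from (5).

Suppose that none exists. By Dirichlet's principle, choose reduced fractions $a_\gamma/q_\gamma$ with
$$q_\gamma\le N^{|\gamma|-\varepsilon},\qquad|\xi_\gamma-a_\gamma/q_\gamma|\le N^{\varepsilon-|\gamma|}/q_\gamma\le q_\gamma^{-2}.$$
If every $q_\gamma\le N^\varepsilon$, then $(a_\gamma/q_\gamma)_\gamma$ would be major. Hence (W) applies to some $\gamma$, and $|m_w(\xi)|\lesssim N^{-\delta}$. This proves (4). ∎

By (2), (3) and (4), the multiplier $\sum_nm_{K_n}$ is $O(1)$. Thus
$$
\|T\|_{\ell^2\to\ell^2}\lesssim1.\tag{6}
$$

## 4. Detecting boundedness by products

In §§4–5, functions and measures may depend on a large integer $\lambda$, and estimates are asserted for $\lambda\ge\lambda_0$. Both $\lambda_0$ and the implied constants may depend on the indices and exponents $j,j',r,p$ in the estimate. They do not depend on $\lambda$, nor on the data $E$, $J$, $K_n$ of §5. Each estimate we derive uses only finitely many earlier ones.

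Fix an integer $B\ge(d+1)/\delta$ and put $b=2B+1$. Call a sequence $(u_j)_{j\ge1}$ of functions on a measure space *good* if the following three conditions hold.

**(a)** $\|u_j-u_{j'}\|_2\lesssim\lambda^{-j}$ whenever $j\le j'$.

**(b)** $\|u_j^{\,r}\|_2\lesssim\lambda^{Bjr}$ for all integers $j,r\ge1$. Equivalently, $\|u_j\|_p\lesssim\lambda^{Bj}$ for all $j$ and all $2\le p<\infty$.

**(c)** For every $j$ and every $2\le p<\infty$ there is a function $u$ with
$$\|u\|_2+\|u\|_p\lesssim1,\qquad\|u_j-u\|_2\lesssim\lambda^{-j}.$$

**Lemma 4.** *Assume* (a) *and* (b). *Then* (c) *is equivalent to*

**(c′)** $\ \|u_j\,u_{bj}\,u_{b^2j}\cdots u_{b^{r-1}j}\|_2\lesssim1$ *for all integers $j,r\ge1$.*

*Proof.* Write $j_i=b^{i-1}j$ and $v_i=u_{j_i}$ for $1\le i\le r$.

*(c′) implies (c).* Take $r$ with $2r\ge p$. At each point $x$, let $u(x)$ be the first of $v_1(x),\dots,v_r(x)$ that has the smallest modulus. Then
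$$
|u|\le|v_1|,\qquad|u|^r\le|v_1\cdots v_r|,\qquad|u-v_1|\le\sum_i|v_i-v_1|.
$$
By (c′), the first two inequalities give $\|u\|_2+\|u\|_{2r}\lesssim1$, and hence $\|u\|_p\lesssim1$. By (a), the third gives $\|u-u_j\|_2\lesssim\lambda^{-j}$.

*(c) implies (c′).* The case $r=1$ is clear, so let $r\ge2$. Put $s=8(B+1)$, and take $u$ from (c) for the index $j_r$ and the exponent $sr$. All $L^p$ norms of $u$ with $2\le p\le sr$ are $O(1)$. By (a) and (b),
$$\|v_i-u\|_2\lesssim\lambda^{-j_i},\qquad\|v_i-u\|_4\lesssim\lambda^{Bj_i}.$$
Let $\vartheta=1/(2B+2)$, and define $t$ by $\frac1t=\frac{1-\vartheta}2+\frac\vartheta4=\frac12-\frac1s$. Hölder's inequality gives
$$
\|v_i-u\|_t\lesssim\lambda^{-(1-\vartheta)j_i+\vartheta Bj_i}=\lambda^{-j_i/2}.
$$
Now telescope:
$$
v_1\cdots v_r=u^r+\sum_{i=1}^rv_1\cdots v_{i-1}\,(v_i-u)\,u^{r-i}.
$$
We have $\|u^r\|_2\lesssim1$. In the $i$-th summand, place $v_i-u$ in $L^t$ and each of the other $r-1$ factors in $L^{s(r-1)}$. By (b), the $L^2$ norm of this summand is
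$$
\lesssim\lambda^{B(j_1+\dots+j_{i-1})-j_i/2}\le1,
$$
because $j_1+\dots+j_{i-1}\le j_i/(b-1)=j_i/(2B)$. ∎

Conditions (a), (b) and (c′) involve only $L^2$ norms of polynomials in the $u_j$. We now describe a map that preserves such norms.

Let $\Omega=\widehat{\mathbb Z}^d$ be the compact dual of the discrete group $(\mathbb Q/\mathbb Z)^d$, with its Haar probability measure. We use only that its characters $\chi_\theta$, $\theta\in(\mathbb Q/\mathbb Z)^d$, are orthonormal, have modulus one, and satisfy $\chi_\theta\chi_{\theta'}=\chi_{\theta+\theta'}$.

A function on $\mathbb R^d\times\Omega$ has *type $(R,\rho)$* if it has the form
$$
F(x,\omega)=\sum_{\theta\in(\mathbb Q/\mathbb Z)^d,\ q(\theta)\le R}g_\theta(x)\chi_\theta(\omega),
$$
where each $\widehat{g_\theta}$ is smooth and supported in $|\xi|\le\rho$. Its restriction to the diagonal is
$$
DF(x)=\sum_\theta g_\theta(x)e(\theta\cdot x),\qquad x\in\mathbb Z^d.
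$$
The product of functions of types $(R,\rho)$ and $(R',\rho')$ has type $(RR',\rho+\rho')$. The map $D$ is linear, and $D(FF')=DF\cdot DF'$. Fourier inversion and periodization give
$$
\widehat{DF}(\xi)=\sum_{\theta\in\mathbb Q^d,\ q(\theta)\le R}\widehat{g_\theta}(\xi-\theta),\tag{7}
$$
where $g_\theta$ depends only on $\theta$ modulo $\mathbb Z^d$.

Put $R_j=\lambda^{j/\delta}$.

**Lemma 5.** *Let $F_j$ have type $(R_j,2^{-\lambda})$ for each $j$. Then each of* (a), (b), (c′) *holds for $(F_j)$ if and only if it holds for $(DF_j)$. In particular, $(F_j)$ is good if and only if $(DF_j)$ is good.*

*Proof.* If $F$ has type $(R,\rho)$ with $2\rho R^2<1$, the terms in (7) have disjoint supports. Plancherel's theorem then gives
$$\|DF\|_2^2=\sum_\theta\|g_\theta\|_2^2=\|F\|_2^2.$$
Apply this with $F$ equal to $F_j-F_{j'}$, to $F_j^{\,r}$, and to $F_jF_{bj}\cdots F_{b^{r-1}j}$. Each has type $(\lambda^{O(1)},O(2^{-\lambda}))$, so $2\rho R^2<1$ for large $\lambda$. The last assertion follows from Lemma 4. ∎

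## 5. Proof of Theorem 2

Let $f=1_E$, where $E\subset\mathbb Z^d$ is finite and nonempty. In computing norms, divide both counting measure on $\mathbb Z^d$ and Lebesgue measure on $\mathbb R^d$ by $\#E$. This affects neither operator norms nor Lemma 5, and it makes $\|f\|_p=1$ for all $p$.

Define a positive average, the large-scale part of $T$, and their continuous multipliers by
$$
A=T_{\psi_{2^{2\lambda}}},\qquad S=\sum_{n>3\lambda}T_{K_n},\qquad
\Psi=\Phi_{\psi_{2^{2\lambda}}},\qquad\Phi=\sum_{n>3\lambda}\Phi_{K_n}.
$$
Let $\mathcal S$ be the operator on $\mathbb R^d\times\Omega$ that applies the multiplier $\Phi$ in the variable $x$. It preserves types. By (C) and Fubini's theorem, it has norm $O_p(1)$ on $L^p$ for $1<p<\infty$.

**Step 1: the lift.** Fix a smooth $\eta:\mathbb R^d\to[0,1]$, supported in $|\xi|\le1$ and equal to $1$ for $|\xi|\le1/2$. Put $\Theta(\xi)=\Psi(\xi)\eta(2^\lambda\xi)$. Define functions $f_\theta$ on $\mathbb R^d$ and $F_j$ on $\mathbb R^d\times\Omega$ by
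$$
\widehat{f_\theta}(\xi)=\Theta(\xi)\hat f(\theta+\xi),\qquad
F_j(x,\omega)=\sum_{\theta\in(\mathbb Q/\mathbb Z)^d,\ q(\theta)\le R_j}G(\theta)f_\theta(x)\chi_\theta(\omega).
$$
Then $F_j$ has type $(R_j,2^{-\lambda})$.

Plancherel's theorem gives $\|f_\theta\|_2\le1$. Also $\|f_\theta\|_\infty\lesssim1$. Indeed, $\Psi$ is the Fourier transform of a probability measure, and $f_\theta$ is the convolution of this measure with the uniformly bounded function
$$
x\mapsto\sum_{z\in E}e(-\theta\cdot z)\,2^{-\lambda d}\check\eta(2^{-\lambda}(x-z)).
$$
The sum defining $F_j$ has at most $R_j^{d+1}\le\lambda^{Bj}$ terms. By the triangle inequality, $(F_j)$ satisfies (b).

**Step 2: two $\ell^2$ approximations.** We claim that
$$
\|Af-DF_j\|_2\lesssim\lambda^{-j},\qquad\|Sf-D\mathcal SF_j\|_2\lesssim\lambda^{-j}.\tag{8}
$$
By (V), $|\Psi-\Theta|\lesssim2^{-\delta\lambda}$. By (2) and the bound $|1-\Psi(\xi)|\lesssim\min(1,|2^{2\lambda}\circ\xi|)$,
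$$
|\Phi(\xi)(1-\Psi(\xi))|\lesssim(1+|2^{3\lambda}\circ\xi|)^{-\delta}\,|2^{2\lambda}\circ\xi|^{\delta}\le2^{-\delta\lambda}.
$$
Hence also $|\Phi-\Phi\Theta|\lesssim2^{-\delta\lambda}$.

Apply (4) to $A$ and to each term of $S$. The errors sum to $O(2^{-\delta\lambda})$. By (3), we may then replace $\Psi$ by $\Theta$, replace $\Phi$ by $\Phi\Theta$, and discard the terms with $q(\theta)>R_j$. The total error is $O(2^{-\delta\lambda}+R_j^{-\delta})=O(\lambda^{-j})$.

Once $R_j^2\le2^\lambda$, the restriction $\theta\in\mathcal C(\xi)$ is automatic for every remaining $\theta$ with $\Theta(\xi-\theta)\ne0$. So, up to $O(\lambda^{-j})$, the multipliers of $A$ and $S$ are
$$
\sum_{\theta\in\mathbb Q^d,\ q(\theta)\le R_j}G(\theta)\,\Theta(\xi-\theta)
\qquad\text{and}\qquad
\sum_{\theta\in\mathbb Q^d,\ q(\theta)\le R_j}G(\theta)\,(\Phi\Theta)(\xi-\theta).
$$
By (7), these two multipliers send $f$ to $DF_j$ and $D\mathcal SF_j$ respectively. This proves (8).

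**Step 3: transference.** By (8), the sequence $(DF_j)$ satisfies (a), and it satisfies (c) with $u=Af$. It satisfies (b) by Step 1 and Lemma 5. Thus $(DF_j)$ is good, and
$$
(DF_j)\text{ good}\ \Longrightarrow\ (F_j)\text{ good}\ \Longrightarrow\ (\mathcal SF_j)\text{ good}\ \Longrightarrow\ (D\mathcal SF_j)\text{ good}.
$$
The first and last implications are Lemma 5. The middle one holds because $\mathcal S$ is bounded on $L^p$ for all $2\le p<\infty$, and so preserves (a), (b) and (c).

Apply (c) to the last sequence with $p=2j$, and use (8). For each $j$ we obtain a function $u$ on $\mathbb Z^d$ with
$$
\|u\|_{2j}\lesssim1,\qquad\|Sf-u\|_2\lesssim\lambda^{-j}.\tag{9}
$$

**Step 4: conclusion.** The operator $T-S$ has at most $3\lambda$ terms, so $|Tf-Sf|\le C_0\lambda$ pointwise, with $C_0=O(1)$. By (9) and Chebyshev's inequality,
$$
\#\{|Tf|>(C_0+2)\lambda\}\le\#\{|u|>\lambda\}+\#\{|Sf-u|>\lambda\}\lesssim\lambda^{-2j}\,\#E
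$$
for all integers $\lambda\ge\lambda_0(j)$. Therefore
$$
\#\{|T1_E|>\alpha\}\le C_j\,\alpha^{-2j}\,\#E
$$
for all $\alpha\ge\alpha_0(j)$. For $0<\alpha<\alpha_0(j)$ the same bound follows from (6), after enlarging $C_j$.

Thus $T$ is of restricted weak type $(2j,2j)$ for every $j$, uniformly in $J$. The Marcinkiewicz theorem [StW, Chapter V, Theorem 3.15] and (6) give the $\ell^p$ bound for $2\le p<\infty$. A convolution operator has the same norm on $\ell^p$ and $\ell^{p'}$, which gives the range $1<p<2$. ∎

## 6. Deduction of Theorem 1

These reductions are standard; compare [St, IW, M].

**The kernel.** Put $\phi_n=\phi(2^{-n}\cdot)$ and $c_n=\int K(\phi_n-\phi_0)$. The function $\phi_n-\phi_0$ is an average of indicator functions of annuli $\{t<|y|\le2^nt\}$ with $1\le t\le2$. So $|c_n|\le2$ by (1). It follows that
$$
K_n=K(\phi_n-\phi_{n-1})+c_{n-1}\psi_{2^{n-1}}-c_n\psi_{2^n}\qquad(n\ge1)
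$$
is a weight of scale $2^n$ with integral zero. Moreover,
$$\sum_{n=1}^JK_n=K(\phi_J-\phi_0)-c_J\psi_{2^J}.$$
If $2^J\le N<2^{J+1}$, this differs from $K1_{0<|y|\le N}$ by $O(1)$ in $\ell^1(\mathbb Z^k)$. Theorem 2 therefore gives $\|T_N^Q\|_{\ell^p\to\ell^p}\le C$, with $C=C(p,k,\kappa)$.

**The polynomial.** Write $P=LQ$ with $L:\mathbb R^d\to\mathbb R^{d_0}$ linear. Let $T_N^P$ act on $g\in L^p(\mathbb R^{d_0})$ by the same formula as before. For $x\in\mathbb R^{d_0}$ and $M\in\mathbb N$, define
$$g_x(z)=g(x+Lz)1_{|z|\le M+N^\kappa},\qquad z\in\mathbb Z^d.$$
Then $T_N^Pg(x+Lz)=T_N^Qg_x(z)$ for $|z|\le M$. Summing $p$-th powers over these $z$ and integrating in $x$ gives
$$
(2M+1)^d\,\|T_N^Pg\|_p^p\le C^p\,(2M+2N^\kappa+1)^d\,\|g\|_p^p.
$$
Let $M\to\infty$, and take $g(x)=f(\lfloor x_1\rfloor,\dots,\lfloor x_{d_0}\rfloor)$. Since $P$ is integer-valued, we obtain $\|T_N^Pf\|_{\ell^p}\le C\|f\|_{\ell^p}$ with the same $C$.

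**The limit.** If $P\not\equiv0$, each fibre of $P$ has $O(N^{k-1})$ lattice points in $|y|\le N$. The series for $T^Pf$ therefore converges absolutely when $f$ is finitely supported. Fatou's lemma completes the proof of Theorem 1. ∎

## Appendix: proof of (C)

This is the usual argument, in the spirit of [DR]. Let $\sigma_n$ be the image of $K_n(y)\,dy$ under $Q$, so that $\widehat{\sigma_n}=\Phi_{K_n}$. Fix $\varphi\in C_c^\infty(\mathbb R^d)$ with integral $1$, and define $\widehat{\varphi_n}(\xi)=\hat\varphi(2^n\circ\xi)$ for $n\in\mathbb Z$. Put
$$
W_{n,0}=\sigma_n*\varphi_n,\qquad W_{n,i}=\sigma_n*(\varphi_{n-i}-\varphi_{n-i+1})\quad(i\ge1),\qquad W_i=\sum_nW_{n,i}.
$$
Then $\sum_n\Phi_{K_n}=\sum_{i\ge0}\widehat{W_i}$.

For $i\ge1$ and $t=|2^{n-i}\circ\xi|$, (V) gives $|\widehat{W_{n,i}}(\xi)|\lesssim(2^it)^{-\delta}\min(1,t)$. Summing in $n$, and using (2) when $i=0$, we get $\|\widehat{W_i}\|_\infty\lesssim2^{-\delta i}$.

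Let $\|x\|=\max_\gamma|x_\gamma|^{1/|\gamma|}$, which is subadditive. The function $W_{n,i}$ is supported in $\|x\|\lesssim2^n$ and satisfies
$$\|W_{n,i}(\cdot-z)-W_{n,i}\|_1\lesssim\min(1,2^{i-n}\|z\|).$$
Hence
$$
\int_{\|x\|\ge2\|z\|}|W_i(x-z)-W_i(x)|\,dx\lesssim\sum_{2^n\gtrsim\|z\|}\min(1,2^{i-n}\|z\|)\lesssim i+1.
$$
By the Calderón–Zygmund theorem [St, Chapter I, §5] and duality, convolution with $W_i$ has norm $O_p(i+1)$ on $L^p$ for every $1<p<\infty$. Interpolation with the $L^2$ bound improves this to $O_p(2^{-c_pi})$ with $c_p>0$. Summing over $i$ proves (C). ∎
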